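\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}

\title[Order isomorphisms and Zermelo navigation]{Order isomorphisms of smooth semi-Lipschitz functions\\ and Zermelo navigation on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

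\begin{document}

\begin{abstract}
Let $SC^1_{1^-}(\X)$ be the set of $C^1$ functions with semi-Lipschitz constant less than $1$ on a connected Finsler manifold $\X$. Daniilidis, Jaramillo and Venegas described the bijections between such sets that preserve order and convex combinations, for bicomplete manifolds. We remove both convexity and bicompleteness. Every order isomorphism is induced by a diffeomorphism $\Y\times\R\to\X\times\R$ preserving the light cones. In dimension at least two, two of these ordered sets are isomorphic if and only if the manifolds differ by a Zermelo navigation of an explicit kind, followed by a strict almost isometry. This classification fails in dimension one.
\end{abstract}
\maketitle

\section{Introduction}

Theorems of Banach--Stone type recover a space from some structure carried by its real-valued functions; see \cite{GJ} for a survey. For a non-reversible Finsler manifold the distance is asymmetric, and the relevant functions are the semi-Lipschitz ones. Cabello S\'anchez and Jaramillo \cite{CJ} showed that the convex lattice of $1$-semi-Lipschitz functions determines a bicomplete quasi-metric space, up to scale and up to the \emph{almost isometries} of \cite{JLP}.

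Daniilidis, Jaramillo and Venegas \cite[Theorem~3.1]{DJV} obtained a smooth counterpart. If $\X$ and $\Y$ are connected, second countable, bicomplete Finsler manifolds, then every bijection $T:SC^1_{1^-}(\Y)\to SC^1_{1^-}(\X)$ that preserves convex combinations, and the order in both directions, has the form
\begin{equation}\label{affine}
Tf=c\cdot(f\circ\tau)+\phi,
\end{equation}
where $\tau$ is an almost isometry up to the factor $c$. The later characterizations in \cite{V,DuJV} use the product of functions and a norm. Nonlinear order isomorphisms between vector spaces of Lipschitz or smooth functions are studied in \cite{LT}.

In this work we determine what the order of $SC^1_{1^-}(\X)$ remembers by itself, with no completeness assumption. Formula \eqref{affine} is then false. For instance, a Lorentz boost of $\R^n\times\R$ permutes the graphs of the elements of $SC^1_{1^-}(\R^n)$ and respects their order, but it does not map vertical lines to vertical lines. The conclusion about the manifolds fails as well: the round sphere and Katok's Finsler spheres have isomorphic ordered sets (Example~\ref{katok}). Our results are the following.
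\begin{itemize}
\item Order isomorphisms correspond exactly to the cone-preserving diffeomorphisms $\Y\times\R\to\X\times\R$ that match the two families of graphs. As a special case, \eqref{affine} holds for the convex isomorphisms without bicompleteness (Theorem~\ref{A}).
\item If $\dim\X\ge2$, the ordered sets of $\X$ and $\Y$ are isomorphic if and only if $\Y$ is strictly almost isometric to a \emph{tame navigation} of $\X$ (Theorem~\ref{B}). No other hypothesis is made, and the one on the dimension is necessary (Example~\ref{dimone}).
\item For compact manifolds the wind can be taken to be a Killing field. Between reversible manifolds no ambiguity other than scale remains (Corollaries~\ref{compact} and~\ref{reversible}).
\end{itemize}

Several ideas come from earlier work. Recovering points from ideals of functions goes back to Kaplansky \cite{K}. The dictionary between Finsler metrics and stationary spacetimes is developed in \cite{CJS,GHWW}, and its use for almost isometries in \cite{JLP}. Our regularity argument adapts Hawking's proof for causal isomorphisms of Lorentzian manifolds \cite{HKM}; see also \cite{M}. Navigation by Killing fields is studied in \cite{BRS,FM,Z}, and the related uniqueness problem for static splittings in \cite{SS}. We also use elementary arguments from the theory of invariant cones in Lie algebras \cite{HHL}. The main new step is to show that the time translations coming from $\X$ and from $\Y$ can be conjugated so as to commute (Propositions~\ref{elliptic} and~\ref{commute}).

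\subsection{Organization of the paper}
Section~\ref{prelim} fixes the terminology and introduces cones and navigation. Section~\ref{main} contains the two main theorems, their proofs and their consequences.

\section{Preliminaries}\label{prelim}

We write $A\approx B$ if $\varepsilon A\le B\le\varepsilon^{-1}A$ for a constant $\varepsilon>0$, uniformly on the set under consideration. The flow of a vector field $V$ is denoted by $\exp(rV)$.

\subsection{Finsler manifolds}
Throughout, $(\X,F)$ and $(\Y,G)$ are connected Hausdorff manifolds of finite positive dimension, without boundary, with Finsler structures that are smooth and strongly convex off the zero section. Being connected and metrizable, they are second countable. We write $d=d_\X$ for the Finsler distance, $F^*(\zeta)=\sup\{\zeta(v):F(v)\le1\}$ for the dual norm, and $d_vF$ for the fibre derivative of $F$ at $v\ne0$.

We use the following standard facts \cite{BCS}. One has $d_vF(v')\le F(v')$, with equality only if $v'$ is a nonnegative multiple of $v$. The map $v\mapsto d_vF$ is a homeomorphism between the strictly convex hypersurfaces $\{F=1\}$ and $\{F^*=1\}$ at each point. Sufficiently close points $x\ne x'$ are joined by a unique minimizing geodesic. The function $d$ is smooth near such a pair, with partial differentials $-d_vF$ and $d_{v'}F$, where $v,v'$ are the initial and final velocities.

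\begin{definition}[Almost isometries]
A bijection $\tau:\X\to\Y$ is an \emph{almost isometry} if there is a function $\phi$ with
\[d_\Y(\tau x,\tau x')=d_\X(x,x')+\phi(x)-\phi(x')\qquad(x,x'\in\X).\]
It is \emph{strict} if, in addition, $d_\Y(\tau x,\tau x')\approx d_\X(x,x')$.
\end{definition}

By \cite[Lemma~3.1 and Proposition~3.2]{JLP}, $\tau$ is then a diffeomorphism, $\phi$ is smooth, and $\tau^*G=F-d\phi$. Thus strictness means $\tau^*G\approx F$.

\subsection{Smooth semi-Lipschitz functions}
Let $\|f|_S=\sup_{x\ne x'}(f(x')-f(x))/d(x,x')$. For $f\in C^1(\X)$ this equals $\sup F^*(df)$. We abbreviate
\[\SC(\X)=SC^1_{1^-}(\X)=\{f\in C^1(\X):\|f|_S<1\}.\]
An \emph{order isomorphism} is a bijection $T$ such that $f\le g$ if and only if $Tf\le Tg$. The next lemma is a one-sided version of the approximation results in \cite{GJR,DJV}.

\begin{lemma}[Approximation from either side]\label{approx}
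Let $\|w|_S<1$ and let $\varepsilon:\X\to(0,\infty)$ be continuous. There are $f_\pm\in\SC(\X)$ with $w-\varepsilon<f_-<w<f_+<w+\varepsilon$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\|w|_S+2\eta<1$, and a locally finite partition of unity $(\chi_i)_{i\ge1}$ with compact supports in charts. Mollifying $w$ and adding a small constant gives smooth functions $w_i$ such that, on the support of $\chi_i$,
\[F^*(dw_i)\le\|w|_S+\eta,\qquad 0<w_i-w<\varepsilon,\qquad (w_i-w)F^*(d\chi_i)\le2^{-i}\eta.\]
Then $f_+=\sum\chi_iw_i$ works, because $df_+=\sum\chi_i\,dw_i+\sum(w_i-w)\,d\chi_i$. The construction of $f_-$ is the same, with $w-w_i$ and $-d\chi_i$.
\end{proof}

\subsection{Cones and slices}
Put $M_\X=\X\times\R$. Its last coordinate is $t$, and $E=\partial_t$. On $M_\Y$ the last coordinate is called $s$. At $p\in M_\X$ consider the cone and its dual,
\[\Gamma_p=\{(v,\sigma):\sigma\ge F(v)\},\qquad\Gamma_p^*=\{a\,dt-\zeta:a\ge F^*(\zeta)\}.\]
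\emph{Inequalities between vectors, or between covectors, always refer to these cones.} For $p=(x,t)$ and $q=(x',t')$ set $\Delta(p,q)=t'-t-d(x,x')$, and write $p\preceq q$ if $\Delta(p,q)\ge0$. This is a closed partial order.

A \emph{slice} is the graph of an element of $\SC(\X)$. Equivalently, it is a $C^1$ hypersurface that meets each orbit of $E$ exactly once and transversally, and whose conormal $\nu$, positive on $E$, satisfies
\begin{equation}\label{slice}
\nu\ge\varepsilon\,\nu(E)\,dt\qquad\text{for some constant }\varepsilon>0.
\end{equation}

\begin{definition}[Conformal and admissible maps]
A $C^1$ diffeomorphism $\Phi:M_\Y\to M_\X$ is \emph{conformal} if $d\Phi(\Gamma_p)=\Gamma_{\Phi p}$ for all $p$. It is \emph{admissible} if, moreover, $\Phi$ and $\Phi^{-1}$ map slices to slices.
\end{definition}

A $C^1$ diffeomorphism is conformal if and only if it preserves $\preceq$ in both directions. Indeed, $\preceq$ is the closure of the set of pairs joined by a piecewise $C^1$ curve with velocity in the interior of the cones. Conversely, $\Gamma_p$ is the set of initial velocities of curves issuing from $p$ inside $\{q:p\preceq q\}$.

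\begin{lemma}[Maps commuting with translations]\label{equiv}
Let $\Phi:M_\Y\to M_\X$ be conformal and commute with vertical translations. Then $\Phi(\tau x,s)=(x,s+\phi(x))$ for an almost isometry $\tau:\X\to\Y$ with function $\phi$, and every almost isometry arises in this way. Setting $u=s\circ\Phi^{-1}$, the following are equivalent: $\Phi$ is admissible; $\tau$ is strict; $du\approx dt$.
\end{lemma}

\begin{proof}
The map has the stated form for some bijection $\tau$, and preservation of $\preceq$ is exactly the almost isometry identity. The graph of $f$ is sent to that of $f\circ\tau+\phi$, and $\tau^*(G-df)=F-d(f\circ\tau+\phi)$. Now $f\in\SC(\Y)$ means $G-df\ge\varepsilon G$ for some $\varepsilon>0$. Hence strictness implies admissibility. The converse follows by applying $\Phi$ and $\Phi^{-1}$ to the zero slices. Finally, $du=dt-d\phi$, so $du\approx dt$ means $F-d\phi\approx F$.
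\end{proof}

\subsection{Zermelo navigation}
For a complete smooth vector field $W$ on $\X$, with flow $\psi_r$, put $\mathcal L_WF=\frac{d}{dr}\big|_{r=0}\psi_r^*F$. Let $\kappa(x,r)$ be the least $\kappa\ge1$ such that $\kappa^{-1}F\le\psi_r^*F\le\kappa F$ on $T_x\X$.

\begin{definition}[Navigation pairs]\label{nav}
A \emph{navigation pair} $(h,W)$ consists of a smooth function $h$ and a complete smooth vector field $W$ such that $\mathcal L_WF=dh$ and, for some $c>0$,
\begin{equation}\label{N}
c\le h-F(W),\qquad h+F(-W)\le c^{-1}.
\end{equation}
We denote by $F_{h,W}$ the Finsler structure with unit balls $\{v:F(v+W)\le h\}$. The pair is \emph{tame} if, for some $x_0\in\X$ and $a>0$, the function $\kappa$ is bounded on
\begin{equation}\label{tame}
\{(x,r):-a\,(1+d(x,x_0))\le r\le a\,(1+d(x_0,x))\}.
\end{equation}
\end{definition}

Thus $F_{h,W}$ describes navigation with speed $h$ in the wind $-W$. The equation $\mathcal L_WF=dh$ integrates to
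\[\psi_r^*F=F+dI_r,\qquad I_r(x)=\int_0^rh(\psi_\rho x)\,d\rho,\]
so the maps $\psi_r$ are almost isometries. Equivalently, the flow $(x,t)\mapsto(\psi_rx,t+I_r(x))$ of $K=h\partial_t+W$ is conformal. Condition \eqref{N} says that $cE\le K\le c^{-1}E$.

Since $F_{h,W}(v)=\min\{\sigma:(v,0)+\sigma K\ge0\}$, we have $cF\le F_{h,W}\le c^{-1}F$. Moreover,
\begin{equation}\label{Psi}
\Psi(x,r)=\exp(rK)(x,0)=(\psi_rx,I_r(x))
\end{equation}
is a conformal map from $M_{(\X,F_{h,W})}$ onto $M_\X$. It is a diffeomorphism because $h\ge c$. The formula for $F_{h,W}$ shows that it preserves the cones at $r=0$, and the flow of $K$ gives the rest.

\begin{remark}[When tameness is automatic]\label{auto}
If $h$ is constant, then $W$ is a Killing field and $\kappa=1$. In particular the rescalings $F_{h,0}=F/h$ come from tame pairs. If $F(-v)\approx F(v)$, as happens on compact manifolds, then every navigation pair is tame. Indeed, $F$ and $\psi_r^*F$ have the same even part and the same bound on their asymmetry. In general tameness is a real restriction. It fails on $\R^2$ for $F=|\cdot|+\tanh x_1\,dx_1$, $W=\frac12\partial_1$ and $h=1+\frac12\tanh x_1$.
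\end{remark}

\section{Main results}\label{main}

\begin{theorem}[Representation of order isomorphisms]\label{A}
Let $\X,\Y$ be connected Finsler manifolds and let $T:\SC(\Y)\to\SC(\X)$ be an order isomorphism.
\begin{itemize}
\item[(i)] There is a unique admissible map $\Phi:M_\Y\to M_\X$ sending the graph of each $f$ to the graph of $Tf$. Conversely, every admissible map induces an order isomorphism.
\item[(ii)] We have $\dim\X=\dim\Y$. If this dimension is at least $2$, then $\Phi$ is a $C^\infty$ diffeomorphism.
\item[(iii)] $T$ preserves convex combinations if and only if it has the form \eqref{affine}, where $c>0$ and $\tau:(\X,F)\to(\Y,cG)$ is a strict almost isometry with function $\phi$.
\end{itemize}
\end{theorem}

\begin{theorem}[Classification]\label{B}
Let $\X,\Y$ be connected Finsler manifolds with $\dim\X\ge2$. The following are equivalent.
\begin{itemize}
\item[(a)] $\SC(\X)$ and $\SC(\Y)$ are order isomorphic.
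\item[(b)] $(\Y,G)$ is strictly almost isometric to $(\X,F_{h,W})$ for some tame navigation pair $(h,W)$.
\end{itemize}
Moreover, every admissible map $M_\Y\to M_\X$ is the composition of the map given by such an almost isometry, the map \eqref{Psi}, and an element of a connected Lie group $\mathsf H$ of admissible maps of $M_\X$ that depends only on $\X$.
\end{theorem}

These are proved in Subsections~\ref{ssA} and~\ref{ssB}, after some intermediate results.

\subsection{Points and the order structure}
For $p=(x,t)\in M_\X$ let $\D_p=\{f\in\SC(\X):f(x)\le t\}$. Then
\begin{equation}\label{incl}
\D_p\subset\D_q\iff p\preceq q.
\end{equation}
The implication from right to left is clear. For the other, approximate $t+\lambda d(x,\cdot)$ from below and let $\lambda\uparrow1$.

Condition (3) in the next proposition uses differentiability to exclude boundary points of $\X$. This is why no completeness will be needed.

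\begin{proposition}[Characterization of points]\label{points}
A set $\D\subset\SC(\X)$ equals $\D_p$ for some $p\in M_\X$ if and only if it has the following properties.
\begin{itemize}
\item[(1)] $\D$ is a lower set, and it contains the least upper bound in $\SC(\X)$ of each of its nonempty subsets that has one.
\item[(2)] $\SC(\X)\setminus\D$ is nonempty and downward directed.
\item[(3)] Some two elements of $\D$ have no common upper bound in $\D$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\D=\D_{(x,t)}$, and let $g$ be an upper bound of a subset of $\D$ with $g(x)>t$. All elements of $\D$ lie below $t+d(x,\cdot)$. Subtracting from $g$ a small bump function supported near $x$ therefore gives a smaller upper bound. This proves (1). For (2), approximate the minimum of two functions from below. For (3), take $f_1,f_2$ with value $t$ and distinct differentials at $x$. A common upper bound in $\D$ would be tangent to both at $x$.

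Conversely, assume (1)--(3), and let $w$ be the pointwise supremum of $\D$. Suppose $g\in\SC(\X)$ and $g\le w$. Approximating the functions $f\wedge g$, $f\in\D$, from below shows that $g$ is the pointwise supremum of $\{k\in\D:k\le g\}$. By (1), $g\in\D$. Hence $\D=\{g:g\le w\}$. By (2), $w$ is finite somewhere. Since $w(x')\le w(x)+d(x,x')$, it is finite and continuous everywhere.

Take $f_1,f_2$ as in (3). If $f_1\vee f_2<w$ everywhere, Lemma~\ref{approx} gives a common upper bound in $\D$. So we may assume that $f_1(x)=w(x)=:t$ at some point $x$. Then $\D\subset\D_{(x,t)}$.

Suppose that $g\in\D_{(x,t)}\setminus\D$. Subtracting a small constant, we may assume $g(x)<t$. Choose a small bump function $b\ge0$ supported in $\{g<f_1\}$, with $b(x)>0$ and $f_1+b\in\SC(\X)$. Neither $g$ nor $f_1+b$ belongs to $\D$, but their minimum is at most $f_1$. This contradicts (2).
\end{proof}

\begin{corollary}[The induced homeomorphism]\label{homeo}
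For each order isomorphism $T$, the rule $T(\D_p)=\D_{\Phi p}$ defines a homeomorphism $\Phi:M_\Y\to M_\X$. It preserves $\preceq$ in both directions and maps the graph of $f$ onto that of $Tf$.
\end{corollary}

\begin{proof}
By Proposition~\ref{points} and \eqref{incl}, $\Phi$ is a well-defined bijection preserving $\preceq$ in both directions. It maps the closed epigraph $\{p:f\in\D_p\}$ of $f$ onto that of $Tf$. Since $\|f|_S<1$, the graph of $f$ is the set of $\preceq$-minimal points of its epigraph. Thus graphs correspond, and so do the regions lying strictly between two graphs. These regions form bases of the two topologies, as one sees from the pairs $t-b$, $t+b$ with $t$ constant and $b$ a small bump function.
\end{proof}

By invariance of domain, $\X$ and $\Y$ have the same dimension $n$.

\subsection{Proof of Theorem~\ref{A}}\label{ssA}

\begin{proposition}[Regularity]\label{reg}
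The map $\Phi$ of Corollary~\ref{homeo} is a $C^1$ diffeomorphism, and a $C^\infty$ diffeomorphism if $n\ge2$.
\end{proposition}

\begin{proof}
It suffices to prove the regularity of $\Phi$, since the same argument applies to $\Phi^{-1}$.

The map $\Phi$ preserves $\{\Delta\ge0\}$ and its interior $\{\Delta>0\}$, hence also $\{\Delta=0\}$. If $p\ne q$ are close and $\Delta(p,q)=0$, the order interval $[p,q]$ is a curve $r\mapsto(\gamma(r),s_0+r)$, where $\gamma$ is a unit speed minimizing geodesic. Call it a \emph{light segment}. Thus $\Phi$ maps short light segments to light segments. Two light segments with a common initial or final point have the same direction there if and only if they overlap. This relation is therefore preserved.

\smallskip\emph{The case $n\ge2$.}
Fix $p\in M_\Y$. Short light segments of a fixed length issuing from $p$ are parametrized by their initial unit vectors $v$. The initial unit vector $\tilde v$ of the image segment depends continuously and injectively on $v$, so the map $v\mapsto\tilde v$ is open.

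No nonempty open subset of a dual unit sphere lies in an affine hyperplane. Hence, for an open dense set of tuples $(v_0,\dots,v_{n+1})$, any $n+1$ of the covectors $ds-d_{v_i}G$ are linearly independent. We may choose the tuple so that the same holds for the covectors $dt-d_{\tilde v_i}F$.

Let $[p,q_i]$ be the segment with initial vector $v_i$. Choose a short light segment $\gamma_i$, parametrized by $s$, that passes through $q_i$ in a direction different from that of $[p,q_i]$. The derivative of $\Delta(p,\gamma_i(\cdot))$ at $q_i$ is positive. So the equation $\Delta(p',\gamma_i(a_i(p')))=0$ defines a smooth function $a_i$ near $p$, and $da_i(p)$ is a positive multiple of $ds-d_{v_i}G$. In the same way the segment $\Phi\gamma_i$, parametrized by $t$, defines a smooth function $\tilde a_i$ near $\Phi p$. We have
\[\tilde a_i\circ\Phi=\varphi_i\circ a_i,\]
where $\varphi_i$ is an increasing homeomorphism between intervals.

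The tuples $a=(a_1,\dots,a_{n+1})$ and $\tilde a$ are local coordinates. We have $a_0=A(a)$ and $\tilde a_0=\tilde A(\tilde a)$, where $A,\tilde A$ are smooth and none of their first partial derivatives vanishes. Therefore, on a small box,
\begin{equation}\label{fe}
\varphi_0(A(a))=\tilde A(\varphi(a)),\qquad\varphi(a)=(\varphi_1(a_1),\dots,\varphi_{n+1}(a_{n+1})).
\end{equation}
The monotone function $\varphi_0$ is differentiable almost everywhere. Given $i\ge1$ and $a_i$, we can vary another coordinate so that $\varphi_0$ is differentiable at $A(a)$. Solving \eqref{fe} for $\varphi_i$ shows that $\varphi_i$ is differentiable at $a_i$. Thus $\varphi_1,\dots,\varphi_{n+1}$ are differentiable everywhere, and then so is $\varphi_0$. Differentiating \eqref{fe} gives, for $j\ne i$,
\[\varphi_i'(a_i)=\varphi_j'(a_j)\,\frac{\partial_j\tilde A(\varphi(a))\,\partial_iA(a)}{\partial_i\tilde A(\varphi(a))\,\partial_jA(a)}.\]
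With all variables other than $a_i$ frozen, this is a differential equation for $\varphi_i$ with smooth right-hand side. Hence each $\varphi_i$ is smooth, and so is $\Phi$.

\smallskip\emph{The case $n=1$.}
Use smooth local coordinates $(a_1,a_2)$ whose level curves are the light segments, and likewise in the target. After ordering them suitably, $\Phi=(\varphi_1(a_1),\varphi_2(a_2))$ with $\varphi_1,\varphi_2$ monotone. Through any point $(a_1,a_2)$ there passes a slice. Locally, this slice and its image are graphs of $C^1$ diffeomorphisms $k$ and $\tilde k$, and $\varphi_2\circ k=\tilde k\circ\varphi_1$.

Consequently, differentiability of $\varphi_1$ at one point implies that of $\varphi_2$ at every point, and conversely. So both are differentiable everywhere. The same reasoning applies to continuity of the derivatives. A derivative is of Baire class one and so has a point of continuity. Hence $\varphi_1$ and $\varphi_2$ are $C^1$.
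\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Corollary~\ref{homeo} and Proposition~\ref{reg} give an admissible map $\Phi$, and they prove (ii). The epigraph of $f$ is the set of points that are $\succeq$ some point of its graph. So any admissible map $\Phi$ carries epigraphs to epigraphs, and it induces an order isomorphism $T$ with $T(\D_p)=\D_{\Phi p}$. This gives uniqueness and the converse in (i).

Suppose that $T$ preserves convex combinations, and put $k=T1-T0$. Then $Tr=T0+rk$ for every constant $r\in\R$. The differentials $d(T0)+r\,dk$ all lie in the dual unit balls, so $dk=0$. Thus $k$ is a constant $c$, and $c>0$. Applying $T$ to $\frac12(f+r)+\frac12\cdot0=\frac12f+\frac12r$ gives $T(f+r)=Tf+cr$. Therefore $\Phi(y,s+r)=\Phi(y,s)+(0,cr)$. Lemma~\ref{equiv}, applied to $(y,s)\mapsto\Phi(y,s/c)$ on $M_{(\Y,cG)}$, yields the form stated in (iii). The converse is immediate.
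\end{proof}

\subsection{Clocks}
From now until the end of Subsection~\ref{ssB} we assume $n\ge2$ and write $M=M_\X$. All admissible maps are then smooth.

\begin{definition}[Clocks]
A \emph{clock} on $M$ is a pair $(V,w)=(\Phi_*\partial_s,\,s\circ\Phi^{-1})$, where $\Phi:M_\Y\to M$ is admissible and $\Y$ is any connected Finsler manifold. We call $V$ a \emph{clock field}.
\end{definition}

Admissible maps of $M$ permute the clocks, and the flow of a clock field consists of admissible maps. The level sets of $w$ are slices. The description \eqref{slice} of slices remains valid with any clock in place of $(E,t)$.

\begin{lemma}[Comparison along a slice]\label{compare}
Let $(V,w)$ and $(V',w')$ be clocks, and let $\Sigma$ be a slice. There is $\varepsilon>0$ such that, at all points of $\Sigma$,
\begin{align}
dw&\ge\varepsilon\,dw(V')\,dw',\label{c1}\\
V&\ge\varepsilon\,dw'(V)\,V'.\label{c2}
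\end{align}
\end{lemma}

\begin{proof}
Identify $M$ with $M_\Y$ by means of the first clock, so that $\Sigma$ is the graph of some $g\in\SC(\Y)$. We claim that there is $\varepsilon>0$ such that, along $\Sigma$,
\begin{equation}\label{claim}
\xi\ge\varepsilon\,\xi(V')\,dw'\qquad\text{whenever }\xi=dw-\zeta\text{ with }G^*(\zeta)\le\tfrac12.
\end{equation}
Otherwise, \eqref{claim} fails with $\varepsilon=1/k$ for some covector $\zeta_k$ at a point $y_k\in\Y$. Over a compact subset of $\Y$ the claim holds by continuity. So we may assume that the $y_k$ are distinct and have no accumulation point.

Choose smooth functions $\ell_k$ near $y_k$ with $\ell_k(y_k)=0$ and $d\ell_k(y_k)=\zeta_k-dg(y_k)$. Choose cutoff functions $0\le\chi_k\le1$, equal to $1$ near $y_k$, with disjoint and locally finite compact supports on which $G^*(dg+d\ell_k)\le\frac23$. Put
\[\tilde g=g+\sum_k\chi_k\,r_k\arctan(\ell_k/r_k),\qquad r_k>0.\]
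On the support of $\chi_k$, the differential $d\tilde g$ is a convex combination of $dg$ and $dg+d\ell_k$, plus an error that tends uniformly to zero with $r_k$. So $\tilde g\in\SC(\Y)$ if the $r_k$ are small enough. Its graph is a slice with conormal $dw-\zeta_k$ at $(y_k,g(y_k))$. This contradicts \eqref{slice} for the clock $(V',w')$, and the claim follows.

Taking $\zeta=0$ gives \eqref{c1}. Next, let $\eta\in\Gamma_p^*$ with $\eta(V)=1$, and apply \eqref{claim} to $\xi=\frac12(dw+\eta)$. Evaluating at $V$ gives $\eta(V)=1\ge\frac\varepsilon2\,\eta(V')\,dw'(V)$. By duality this is \eqref{c2}, with constant $\varepsilon/2$.
\end{proof}

\begin{lemma}[Commuting clocks]\label{cc}
If $(K,u)$ is a clock with $[E,K]=0$, then $K=h\partial_t+W$ for a navigation pair $(h,W)$.
\end{lemma}

\begin{proof}
The components $h$ and $W$ do not depend on $t$. Since $K$ is complete and its flow is conformal, $W$ is complete and $\mathcal L_WF=dh$. It remains to prove \eqref{N}.

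The positive function $m=h-F(W)=\max\{c:K\ge cE\}$ is invariant under the flow of $K$. By \eqref{c2} on $\{t=0\}$, we have $m\le h\le m/\varepsilon$ everywhere. Given $p,q\in M$, choose $b$ with $\exp(-bE)p\preceq q$. Applying $\exp(rK)$ with $r>0$, we obtain
\[t(p)+r\,m(p)-b\le t(\exp(rK)p)-b\le t(\exp(rK)q)\le t(q)+r\,m(q)/\varepsilon.\]
Letting $r\to\infty$ gives $m(q)\ge\varepsilon\,m(p)$. Thus $K\ge cE$ for some $c>0$. Exchanging the two clocks gives $E\ge cK$, after decreasing $c$.
\end{proof}

\subsection{The Lie algebra spanned by the clocks}

\begin{lemma}[Finite dimension]
The smooth vector fields on $M$ whose local flows preserve the cones span a finite-dimensional space.
\end{lemma}

\begin{proof}
Let $V$ be such a field. For a nowhere vanishing local vector field $v$ on $\X$, put $e=(v,F(v))$ and $\xi=dt-d_vF$. The function $\xi(\exp(rV)^*e)$ is nonnegative and vanishes at $r=0$, so $\xi([V,e])=0$. In coordinates this reads $\xi(\partial_eV)=\xi(\partial_Ve)$, and the right side involves no derivative of $V$.

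Near a given point choose $v_1,\dots,v_{n+1}$ such that the covectors $\xi_i$ are independent. Apply to the $i$th identity the derivations $e_j$, $j\ne i$. This expresses $\xi_i(D^{n+1}V(e_1,\dots,e_{n+1}))$ linearly in the $n$-jet of $V$, with smooth coefficients. The same then holds for $D^{n+1}V(e_1,\dots,e_{n+1})$.

Each $v_i$ can vary in an open set. Since $n\ge2$ and the unit spheres are strictly convex, the corresponding vectors $e_i$ span the tangent space of $M$. By multilinearity, $D^{n+1}V$ is locally a linear function of the $n$-jet of $V$. So along any curve this jet satisfies a linear differential equation that does not depend on $V$. As $M$ is connected, any linear combination of such fields is determined by its $n$-jet at one point.
\end{proof}

Let $\h$ be the span of the clock fields. It is finite-dimensional and invariant under their flows, so it is a Lie algebra. We use three classical results.
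\begin{itemize}
\item[(L1)] A finite-dimensional Lie algebra of vector fields generated by complete fields consists of complete fields, and it integrates to an action of a connected Lie group \cite[Chapter~IV]{P}.
\item[(L2)] A real linear Lie algebra spanned by nilpotent endomorphisms is algebraic \cite[\S7]{B}. In particular, the corresponding connected linear group is closed.
\item[(L3)] Any two tori in a connected Lie group can be conjugated into a common torus. This follows from the conjugacy of maximal compact subgroups and of their maximal tori \cite{H}.
\end{itemize}

Let $\mathsf H$ be the group of diffeomorphisms given by (L1). It is generated by flows of clock fields, since these fields contain a basis of $\h$. So its elements are admissible. We have $\exp(rV)^*=e^{r\ad V}$ on $\h$, and therefore $\mathsf H$ induces the group $\Inn(\h)$ of inner automorphisms.

The convex cone $C=\{V\in\h:V\ge0\text{ on }M\}$ is closed, contains no line, spans $\h$, and is invariant under $\Inn(\h)$. Call $V\in\h$ \emph{elliptic} if the group $(e^{r\ad V})_{r\in\R}$ is bounded. An interior point $U$ of $C$ is elliptic, because $e^{r\ad U}$ preserves the compact set $C\cap(U-C)$, which has nonempty interior. By continuity, $\ad V$ has purely imaginary spectrum for every $V\in C$.

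\begin{proposition}[Ellipticity]\label{elliptic}
Every clock field is elliptic.
\end{proposition}

\begin{proof}
Since any clock can be taken as the reference clock, it suffices to treat $E$. Write $D=\ad E=A+B$, with $A$ semisimple, $B$ nilpotent and $AB=BA$. The group $e^{rA}$ is bounded. Suppose that $B\ne0$.

\smallskip\emph{Step 1: a clock field with polynomial growth.}
Let $k\ge1$ be maximal with $B^k\ne0$, and choose $Z\in C$ with $B^kZ\ne0$. Along sequences $r\to\pm\infty$ for which $e^{rA}$ tends to the identity,
\[|r|^{-k}e^{rD}Z\longrightarrow(\pm1)^kB^kZ/k!\in C.\]
Hence $k$ is even and $B^kZ\in C$. The orbit $e^{rD}B^kZ=e^{rA}B^kZ$ has compact closure in $C\setminus\{0\}$, so its mean value is nonzero. This mean is the component of $B^kZ$ in the subalgebra $\h_0=\ker A$. It follows that $D^2\h_0\ne0$.

Let $\kk$ be the span of $\Inn(\h_0)E$. It is an ideal of $\h_0$ containing $E$, so it contains $D\h_0$. Thus $D\kk\ne0$, and there is a clock $(V,w)$ with $V\in\kk$ and $DV\ne0$. The curve $r\mapsto e^{rD}V$ is a nonconstant polynomial with values in $C$. Its degree is therefore at least $2$, and its leading coefficient $N$ belongs to $C\setminus\{0\}$.

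\smallskip\emph{Step 2: a common symmetry.}
The fields in $\Inn(\h_0)E$ act nilpotently on $\kk$. By (L2), the group $\Inn(\kk)$ is closed in $GL(\kk)$. Let $U_0$ be an interior point of $C\cap\kk$ relative to $\kk$. As above, $e^{r\ad U_0}$ is bounded on $\kk$, so the closure of this group is a torus in $\Inn(\kk)$. Generators of periodic subgroups are dense in the Lie algebra of a torus. We can therefore perturb $U_0$ to an interior point $U$ of $C\cap\kk$ such that $e^{r_0\ad U}$ is the identity on $\kk$, for some $r_0>0$.

The map $z=\exp(r_0U)$ preserves $E$ and $V$. Also $U\ge cV$ for some $c>0$, so $dw(U)\ge c$. Hence $w(z^{-j}q)\to-\infty$ as $j\to\infty$, for every $q\in M$.

\smallskip\emph{Step 3: an orbit that cannot cross a slice.}
The function $\mu(q)=\max\{\lambda:E(q)\ge\lambda V(q)\}$ is continuous and $z$-invariant. Fix $p$ with $N(p)\ne0$, and put $q_r=\exp(rE)p$. Pulling back to $p$ and applying $dt$ gives
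\[\mu(q_r)\,dt\big((e^{rD}V)(p)\big)\le1.\]
Since $dt(N(p))>0$, we get $\mu(q_r)=O(r^{-2})$ as $r\to\infty$.

By \eqref{c2}, the ratio $dw(E)/\mu$ is bounded on each level set of $w$. Baire's theorem gives $b_1<b_2$ and $L>0$ such that $dw(E)\le L\mu$ on $\{b_1\le w\le b_2\}$. Choose $r_1$ with
\[L\int_{r_1}^\infty\mu(q_r)\,dr<b_2-b_1,\]
and then $j$ with $w(z^{-j}q_{r_1})<b_1$. The curve $r\mapsto z^{-j}q_r$ is an orbit of $E$. Along it $w$ increases, and $\mu$ takes the values $\mu(q_r)$. So it never reaches $\{w=b_2\}$. This is impossible, because that set is a slice.
\end{proof}

\begin{proposition}[Conjugation]\label{commute}
For every clock field $K$ there is $\gamma\in\mathsf H$ with $[E,\gamma_*K]=0$.
\end{proposition}

\begin{proof}
Let $\mathsf A$ be the identity component of the automorphism group of $\h$. By Proposition~\ref{elliptic}, the closures of $(e^{r\ad E})$ and $(e^{r\ad K})$ are tori in $\mathsf A$. By (L3), there is $\theta\in\mathsf A$ such that $\ad(\theta K)$ commutes with $\ad E$.

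The map $\delta\mapsto[\delta,\ad K]=\ad(\delta K)$ on the derivations of $\h$ is semisimple, and its image lies in $\ad\h$. So every derivation is the sum of an inner one and one commuting with $\ad K$. Since $\Inn(\h)$ is normal and $\mathsf A$ is connected, $\mathsf A$ is the product of $\Inn(\h)$ and the centralizer of $\ad K$. We may therefore take $\theta$ to be inner.

Now $[E,\theta K]$ is central, so $(\ad E)^2\theta K=0$. As $\ad E$ is semisimple, $[E,\theta K]=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}\label{ssB}

\begin{proposition}[Tameness and admissibility]\label{tameadm}
For a navigation pair $(h,W)$, the map $\Psi$ of \eqref{Psi} is admissible if and only if the pair is tame.
\end{proposition}

\begin{proof}
Let $K=h\partial_t+W$, and define $u$ by $u(\Psi(x,r))=r$. Pulling back by $\exp(rK)$ from $\Psi(x,r)$ to $(x,0)$ turns $du$ into $dt/h$, and $dt$ into $dt+dI_r$. Since $h\approx1$ and $F+dI_r=\psi_r^*F$, for every $\Sigma\subset M$ we have
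\begin{equation}\label{crit}
du\approx dt\text{ on }\Sigma\iff\kappa\text{ is bounded on }\Psi^{-1}(\Sigma).
\end{equation}
We shall also use the inequalities
\begin{equation}\label{cocycle}
\kappa(x,r+r')\le\kappa(x,r)\,\kappa(\psi_rx,r'),\qquad\kappa(\psi_rx,r')\le\kappa(x,r)\,\kappa(x,r+r').
\end{equation}

\smallskip\emph{Sufficiency.}
Suppose that $\kappa\le\kappa_0$ on the set \eqref{tame}. Let $\Sigma$ be either a slice of $M$ or the image under $\Psi$ of a slice. Its conormal $\nu$ lies in the interior of the dual cones, and $\nu(E)\approx\nu(K)$ by \eqref{N}. So a function defining $\Sigma$ as a graph increases at a rate bounded below along both flows. Hence $\Sigma$ meets each orbit of either field exactly once and transversally. In particular, it is the graph of a $C^1$ function $f$ on $\X$ with $\|f|_S\le1$.

Let $\Psi(x,r)\in\Sigma$, that is, $f(\psi_rx)=I_r(x)$. If $0\le\rho\le r$, then
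\[f(x_0)+d(x_0,\psi_\rho x)\ge f(\psi_\rho x)\ge I_r(x)-\int_\rho^rF(W(\psi_\sigma x))\,d\sigma\ge cr.\]
If $r\le\rho\le0$, then similarly
\[f(x_0)-d(\psi_\rho x,x_0)\le f(\psi_\rho x)\le I_r(x)+\int_r^\rho F(W(\psi_\sigma x))\,d\sigma\le-c|r|.\]
Fix an integer $j\ge(1+|f(x_0)|)/(ac)$. In both cases $(\psi_\rho x,r/j)$ belongs to the set \eqref{tame} for all $\rho$ between $0$ and $r$. By \eqref{cocycle}, $\kappa(x,r)\le\kappa_0^{\,j}$. Thus $du\approx dt$ on $\Sigma$, by \eqref{crit}. Condition \eqref{slice} for $(E,t)$ is then equivalent on $\Sigma$ to the same condition for $(K,u)$. So $\Psi$ is admissible.

\smallskip\emph{Necessity.}
Suppose that $\Psi$ is admissible, so that $(K,u)$ is a clock. Since $du(E)\ge c$ and $dt(K)\ge c$, inequality \eqref{c1}, used in both orders, gives $du\approx dt$ on every slice. By \eqref{crit}, $\kappa$ is bounded on the graph of each $g\in\SC(\X,F_{h,W})$.

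Fix $x_0\in\X$ and $0<b<c$. By Lemma~\ref{approx} there is such a $g$ with $g\ge b(1+d(x_0,\cdot))$. Apply Baire's theorem to the family $\theta g$, $0\le\theta\le1$. It gives $\theta_1<\theta_2$ and $\kappa_0$ with $\kappa(x,\theta g(x))\le\kappa_0$ for all $x\in\X$ and $\theta\in[\theta_1,\theta_2]$.

The image under $\Psi$ of the graph of $\theta_1g$ is a slice. So every $x'\in\X$ has the form $\psi_{\theta_1g(x)}x$. For these points,
\[1+d(x_0,x')\le1+d(x_0,x)+g(x)/c\le(b^{-1}+c^{-1})\,g(x).\]
By \eqref{cocycle}, $\kappa(x',r)\le\kappa_0^2$ for $0\le r\le(\theta_2-\theta_1)g(x)$. This bounds $\kappa$ on the part $r\ge0$ of the set \eqref{tame}, for small $a>0$. For the part $r\le0$, repeat the argument with $g\le-b(1+d(\cdot,x_0))$, using $d(x',x)\le|g(x)|/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The implication (b)$\Rightarrow$(a) follows from Proposition~\ref{tameadm} and Lemma~\ref{equiv}.

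Assume (a). Let $\Phi:M_\Y\to M$ be an admissible map, which exists by Theorem~\ref{A}, and let $(K,u)$ be its clock. By Proposition~\ref{commute}, after composing $\Phi$ with an element of $\mathsf H$ we may assume $[E,K]=0$. By Lemma~\ref{cc}, $K=h\partial_t+W$ for a navigation pair $(h,W)$. Let $\Psi$ be the map \eqref{Psi}, and put $\tilde u(\Psi(x,r))=r$.

The conformal map $\Psi^{-1}\Phi$ commutes with vertical translations. On $\{t=0\}$ we have $d\tilde u=dt/h\approx dt$. There we also have $du\approx dt$, by \eqref{c1} and \eqref{N}. Both $du$ and $d\tilde u$ are invariant under the flow of $K$, so $du\approx d\tilde u$ on all of $M$. By Lemma~\ref{equiv}, $\Psi^{-1}\Phi$ is admissible and comes from a strict almost isometry between $(\X,F_{h,W})$ and $(\Y,G)$. Therefore $\Psi$ is admissible, and the pair is tame by Proposition~\ref{tameadm}. This proves (b) and the factorization.
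\end{proof}

\subsection{Functional characterization of navigation and of homotheties}

\begin{corollary}[Rigidity]
Let $\dim\X\ge2$, and let $\SC(\X)$ and $\SC(\Y)$ be order isomorphic. Then there is a diffeomorphism $\tau:\X\to\Y$ with $\tau^*G\approx F$. If $\X$ has no nontrivial smooth one-parameter group of almost isometries, then $\Y$ is strictly almost isometric to a rescaling of $\X$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{B} and recall that $F_{h,W}\approx F$. In the second case $W=0$, so $h$ is constant.
\end{proof}

\begin{corollary}[Compact manifolds]\label{compact}
Let $\X$ be compact, of dimension at least $2$. Then $\SC(\X)$ and $\SC(\Y)$ are order isomorphic if and only if $\Y$ is almost isometric to $(\X,(F_0)_{h,W})$, where $F_0=F+d\phi$ is a Finsler structure, $h$ is a constant, and $W$ is a Killing field of $F_0$ with $F_0(W)<h$.
\end{corollary}

\begin{proof}
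Almost isometries between compact manifolds are strict. Sufficiency thus follows from Theorem~\ref{B} and Remark~\ref{auto}.

For necessity, let $(h_1,W)$ be a pair given by Theorem~\ref{B}. The almost isometries of $\X$ form a closed subgroup of the isometry group of the symmetrized Finsler structure \cite[\S3]{JLP}, hence a compact Lie group. Averaging $F$ over this group gives an invariant Finsler structure $F_0=F+d\phi$. Then $0=\mathcal L_WF_0=d(h_1+W\phi)$. So $h=h_1+W\phi$ is constant, and $F_0(W)<h$.

The map $(x,t)\mapsto(x,t+\phi(x))$ is conformal from $F$ to $F_0$, and it carries $h_1\partial_t+W$ to $h\partial_t+W$. By \eqref{Psi} and Lemma~\ref{equiv}, the structures $F_{h_1,W}$ and $(F_0)_{h,W}$ are almost isometric.
\end{proof}

\begin{example}[Convexity is essential in the theorem of \cite{DJV}]\label{katok}
Let $F$ be the round metric on the unit sphere $S^2$. Let $W$ generate rotations about an axis, with irrational angular speed in $(0,1)$. The Katok metric $F_{1,W}$ has only two closed geodesics \cite{Z}. Almost isometries and rescalings preserve unparametrized geodesics, so $F_{1,W}$ is not almost isometric to any multiple of $F$. Nevertheless, $\SC(S^2,F)$ and $\SC(S^2,F_{1,W})$ are order isomorphic.
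\end{example}

\begin{corollary}[Reversible manifolds]\label{reversible}
Let $\X,\Y$ be connected reversible Finsler manifolds of any dimension. Then $\SC(\X)$ and $\SC(\Y)$ are order isomorphic if and only if $(\X,F)$ is isometric to $(\Y,cG)$ for some $c>0$.
\end{corollary}

\begin{proof}
Only necessity needs a proof. In dimension one there are four manifolds up to scale: a circle, a bounded interval, a half-line and the line. The circle is distinguished by the topology of $M_\X$. Moreover, $\X$ is complete if and only if all order intervals of $M_\X$ are compact. It is bounded if and only if there are $p,q$ such that every point is $\succeq p$ or $\preceq q$. So Corollary~\ref{homeo} separates the four cases.

Let $n\ge2$. Almost isometries between reversible manifolds are isometries. By Lemma~\ref{equiv}, it suffices to find a conformal map $M_\Y\to M_\X$ carrying $\partial_s$ to a constant positive multiple of $E$. Take a clock $(K,u)$ coming from $\Y$, with $K=h\partial_t+W$ as in the proof of Theorem~\ref{B}. We may assume that $P=\operatorname{span}(E,K)$ has dimension two.

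In the identity $\mathcal L_WF=dh$ the left side is even and the right side is odd. So $dt(K)=h$ is constant, and by symmetry so is $du(E)$. The reflections $t\mapsto-t$ along $E$ and $u\mapsto-u$ along $K$ map the cones to their opposites. They act on $P$ by
\[Z\mapsto Z-2\,dt(Z)E,\qquad Z\mapsto Z-2\,du(Z)K.\]
Their composition $R$ is conformal. Its action on $P$ is nontrivial, has determinant one, and preserves the sector $C\cap P$. Hence the edges $Z_\pm$ of this sector are eigenvectors, with eigenvalues $\beta^{\pm1}$ for some $\beta>1$.

In particular $R$ fixes no nonzero element of $P$, so $dt$ and $du$ are independent on $P$. Put $N=\{t=u=0\}$. Then $(a,b,z)\mapsto\exp(aZ_++bZ_-)z$ identifies $\R^2\times N$ with $M_\X$. In these coordinates the cones do not depend on $(a,b)$, and $R(a,b,z)=(\beta a,b/\beta,z)$.

Fix $z\in N$. If $(\dot a,\dot b,\zeta)\in\Gamma_z$, then iterating $dR^{\pm1}$ and rescaling shows that $(\dot a,0,0)$ and $(0,\dot b,0)$ lie in $\Gamma_z$. Thus $\dot a,\dot b\ge0$, and the hyperplane $\{\dot b=0\}$ is tangent to $\partial\Gamma_z$ at $(1,0,0)$. Near that point,
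\[\Gamma_z\cap\{\dot a=1\}=\{\dot b\ge Q(\zeta)\}\]
for a smooth function $Q$. Invariance under $dR$ gives $Q(\zeta/\beta)=Q(\zeta)/\beta^2$, so $Q$ is a quadratic form by Taylor's formula. Iterating $dR$ once more, we find that $\Gamma_z$ is the closure of $\{\dot a>0,\ \dot a\dot b\ge Q(\zeta)\}$.

Therefore all the maps $(a,b,z)\mapsto(\lambda a,b/\lambda,z)$, $\lambda>0$, are conformal. By \eqref{N}, both $E$ and $K$ are interior to $C\cap P$. So one of these maps carries $K$ to a positive multiple of $E$.
\end{proof}

We close by showing that the restriction on the dimension in Theorem~\ref{B} cannot be removed.

\begin{example}[Failure of the classification in dimension one]\label{dimone}
On $\X=\Y=(0,\infty)$ put $\delta(x)=1/\log(e+x)$ and
\[F(\partial_x)=G(-\partial_x)=\delta,\qquad F(-\partial_x)=G(\partial_x)=2-\delta.\]
Both structures have even part $|dx|$. A complete flow on $(0,\infty)$ preserving $|dx|$ is trivial, so navigation only rescales $F$. An almost isometry between $G$ and a multiple of $F$ must be a dilation. It cannot be strict, because $F(\partial_x)/F(-\partial_x)\to0$ as $x\to\infty$, while the corresponding ratio for $G$ tends to infinity. Thus (b) fails.

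On $M_\X$ use the coordinates $\alpha=t-\int_0^xF(\partial_x)$ and $\beta=t+\int_0^xF(-\partial_x)$, and use the analogous ones on $M_\Y$. Both spaces become $\{\beta>\alpha\}$, with $\beta-\alpha=2x$ and cones $\{\dot\alpha,\dot\beta\ge0\}$. The slices are the $C^1$ curves parametrized by $x\in(0,\infty)$ whose slope $\rho=-d\alpha/d\beta$ satisfies, for some $\varepsilon>0$,
\[\varepsilon\delta\le\rho\le\varepsilon^{-1}\quad\text{for }F,\qquad\varepsilon\le\rho\le(\varepsilon\delta)^{-1}\quad\text{for }G.\]
On a slice of either kind, $\alpha$ and $\beta$ have a common finite limit as $x\to0$. As $x\to\infty$, we have $\alpha\to-\infty$ and $\beta\to+\infty$, with $\log|\alpha|\sim\log\beta\sim\log x$.

Let $k$ be a diffeomorphism of $\R$ with $k'=1$ on $(-\infty,0]$ and $k'\approx\delta$ on $[0,\infty)$. The conformal map $(\alpha,\beta)\mapsto(k(\alpha),k(\beta))$ and its inverse preserve the behaviour just described, since $\log k(\beta)\sim\log\beta$. Along a slice they therefore change $\delta(x)$ only by a bounded factor. The map multiplies $\rho$ by $k'(\alpha)/k'(\beta)\approx1/\delta$. So it carries the slices of $F$ exactly onto those of $G$, and (a) holds.
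\end{example}

\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Grad. Texts in Math. 200, Springer, 2000.

\bibitem{BRS} D. Bao, C. Robles and Z. Shen, \emph{Zermelo navigation on Riemannian manifolds}, J. Differential Geom. \textbf{66} (2004), 377--435.

\bibitem{B} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem{CJ} J. Cabello S\'anchez and J. A. Jaramillo, \emph{A functional representation of almost isometries}, J. Math. Anal. Appl. \textbf{445} (2017), 1243--1257.

\bibitem{CJS} E. Caponio, M. A. Javaloyes and M. S\'anchez, \emph{On the interplay between Lorentzian causality and Finsler metrics of Randers type}, arXiv:0903.3501.

\bibitem{DJV} A. Daniilidis, J. A. Jaramillo and F. Venegas M., \emph{Smooth semi-Lipschitz functions and almost isometries between Finsler manifolds}, arXiv:1911.07991.

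\bibitem{DuJV} E. Durand-Cartagena, J. A. Jaramillo and F. Venegas M., \emph{Pointwise semi-Lipschitz functions and Banach--Stone theorems}, arXiv:2407.17574.

\bibitem{FM} P. Foulon and V. S. Matveev, \emph{Zermelo deformation of Finsler metrics by Killing vector fields}, arXiv:1710.01281.

\bibitem{GJ} M. I. Garrido and J. A. Jaramillo, \emph{Variations on the Banach--Stone theorem}, Extracta Math. \textbf{17} (2002), 351--383.

\bibitem{GJR} M. I. Garrido, J. A. Jaramillo and Y. Rangel, \emph{Smooth approximation of Lipschitz functions on Finsler manifolds}, J. Funct. Spaces Appl. (2013), 10 pp.

\bibitem{GHWW} G. W. Gibbons, C. A. R. Herdeiro, C. M. Warnick and M. C. Werner, \emph{Stationary metrics and optical Zermelo--Randers--Finsler geometry}, arXiv:0811.2877.

\bibitem{HKM} S. W. Hawking, A. R. King and P. J. McCarthy, \emph{A new topology for curved space-time which incorporates the causal, differential, and conformal structures}, J. Math. Phys. \textbf{17} (1976), 174--181.

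\bibitem{HHL} J. Hilgert, K. H. Hofmann and J. D. Lawson, \emph{Lie Groups, Convex Cones, and Semigroups}, Oxford Univ. Press, 1989.

\bibitem{H} G. Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{JLP} M. A. Javaloyes, L. Lichtenfelz and P. Piccione, \emph{Almost isometries of non-reversible metrics with applications to stationary spacetimes}, J. Geom. Phys. \textbf{89} (2015), 38--49.

\bibitem{K} I. Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. \textbf{53} (1947), 617--623.

\bibitem{LT} D. H. Leung and W.-K. Tang, \emph{Nonlinear order isomorphisms on function spaces}, arXiv:1408.4930.

\bibitem{M} D. B. Malament, \emph{The class of continuous timelike curves determines the topology of spacetime}, J. Math. Phys. \textbf{18} (1977), 1399--1404.

\bibitem{P} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

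\bibitem{SS} M. S\'anchez and J. M. M. Senovilla, \emph{A note on the uniqueness of global static decompositions}, arXiv:0709.0305.

\bibitem{V} F. Venegas M., \emph{A functional characterization of isometries between non-reversible Finsler manifolds}, arXiv:2405.06788.

\bibitem{Z} W. Ziller, \emph{Geometry of the Katok examples}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 135--157.

\end{thebibliography}
\end{document}
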